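\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{The Normality of Algebraic Numbers for Dynamically Generated Cantor Series Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borel conjectured that every irrational algebraic number is normal in every integer base. This is not known for a single number in a single base. Farhangi and Mance recently extended much of the theory of normal numbers to the \textbf{dynamically generated Cantor series expansions}. We prove that the analogue of Borel's conjecture is true for almost every member of a natural family of these expansions.

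Fix $A>1$, choose $\alpha_p\in[0,p^{-A}]$ uniformly and independently for each prime $p$, and define $Q=(q_n)$ by $q_1\cdots q_n=10^n\prod_p p^{\lfloor n\alpha_p\rfloor}$. This sequence is generated by a rotation, has zero entropy, and equals $10$ at all but an arbitrarily small proportion of places when $A$ is large. With probability one, every real algebraic irrational is $Q$-normal. With slightly larger ranges for the $\alpha_p$, the same holds for any given irrational that is not a Liouville number, such as $\pi$, $e$, $\log2$ or $\zeta(3)$.
\end{abstract}

\section{Introduction}
\subsection{Normal numbers}

A real number is \textbf{normal in base $g$} when each block of $\ell$ digits has frequency $g^{-\ell}$ in its base $g$ expansion. Almost every number is normal. The oldest problem in the subject is to prove normality for a number that was not constructed for the purpose.

\begin{conjecture}[Borel \cite{Borel}]\label{Borel}
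Every real algebraic irrational is normal in every base $g\ge2$.
\end{conjecture}

It is not even known whether every digit occurs infinitely often in the decimal expansion of $\sqrt2$. Unconditional work gives lower bounds for the number of nonzero digits \cite{BBCP}, of distinct blocks \cite{AB,BE}, and of digit changes \cite{BE}. These bounds are far below what normality predicts. See \cite{Bugeaud} for a survey.

We study the same problem for Cantor series. A \textbf{basic sequence} is a sequence $Q=(q_n)_{n=1}^\infty$ of integers $q_n\ge2$. Put $M_n=q_1\cdots q_n$ and $M_0=1$. The fractional part of a real number $x$ has the expansion
\[
\{x\}=\sum_{n=1}^\infty\frac{x_n}{M_n},\qquad x_n=\lfloor q_n\{M_{n-1}x\}\rfloor .
\]
For a block of digits $D=(d_1,\dots,d_\ell)$ and a block of bases $B=(b_1,\dots,b_\ell)$, write $D<B$ if $d_i<b_i$ for all $i$. Let $Q_n(D)$ be the sum of $(q_j\cdots q_{j+\ell-1})^{-1}$ over those $j\le n$ with $D<(q_j,\dots,q_{j+\ell-1})$. The number $x$ is \textbf{$Q$-normal} if, whenever $Q_n(D)\to\infty$, the number of occurrences of $D$ starting among the first $n$ digits of $x$ is asymptotic to $Q_n(D)$. It is \textbf{$Q$-distribution normal} if $(M_nx)$ is uniformly distributed mod $1$. The sets of such numbers are $\mathcal N(Q)$ and $\mathcal{DN}(Q)$.

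For unrestricted $Q$ these notions have little in common with normality in base $g$, and one can force a given irrational to be distribution normal by choosing enormous bases. The analogue of Conjecture~\ref{Borel} is of interest for those $Q$ that behave like a constant base.

\subsection{Dynamically generated basic sequences}

Farhangi and Mance \cite{FM} identified such a class. By \cite[Lemma 4.1]{FM}, a basic sequence is \textbf{dynamically generated} exactly when every block of bases $B$ has a frequency $d(B)$, every block that occurs has positive frequency, and the frequencies of the blocks of each length sum to $1$. For such a $Q$, the number $x$ is \textbf{uniformly $Q$-normal}, written $x\in\mathcal{UN}(Q)$, if for all $D<B$ the digits $D$ occur over the bases $B$ with frequency $d(B)/(b_1\cdots b_\ell)$.

Suppose that the generating system is ergodic with zero entropy, and that the logarithm of the base is integrable. Farhangi and Mance show that the three notions of normality then agree and that a Hot Spot Theorem holds \cite[Theorems 1.6 and 1.9]{FM}. It is natural to ask whether Borel's conjecture can be proved for any $Q$ in this class. We show that it can, for almost all small almost periodic perturbations of any constant base.

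Throughout, $p$ denotes a prime and $G=(g_n)$ is a fixed bounded dynamically generated basic sequence, for instance $g_n=10$. We use one of two systems of \textbf{weights}:
\begin{equation}\label{weights}
\text{(a)}\quad a_p=p^{-A}\ \text{ with }A>1,\qquad\qquad
\text{(b)}\quad a_p=\frac{\varepsilon}{p\log p}\ \text{ with }0<\varepsilon\le1 .
\end{equation}
In both cases $a_p<1$ and $\sum_pa_p<\infty$. Let $\Prob$ be the product of the normalized Lebesgue measures on $\Omega=\prod_p[0,a_p]$. For $\alpha=(\alpha_p)\in\Omega$, the \textbf{perturbation of $G$ by $\alpha$} is the basic sequence $Q_\alpha=(q_n)$ given by
\begin{equation}\label{defQ}
q_n=g_n\prod_{p:\ \{n\alpha_p\}<\alpha_p}p,
\qquad\text{so that}\qquad
M_n=M_n(\alpha)=g_1\cdots g_n\prod_pp^{\lfloor n\alpha_p\rfloor}.
\end{equation}
Both products are finite.

\subsection{Main Results}

\begin{theorem}\label{MainAlgebraic}
Let $A>1$ and $a_p=p^{-A}$. For almost every $\alpha\in\Omega$, the sequence $Q_\alpha$ is dynamically generated and every real algebraic irrational belongs to $\mathcal N(Q_\alpha)\cap\mathcal{DN}(Q_\alpha)\cap\mathcal{UN}(Q_\alpha)$.
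\end{theorem}

Weyl's criterion then gives joint normality. For the same $\alpha$, the sequence $(M_n\xi_1,\dots,M_n\xi_r)$ is uniformly distributed in $\R^r/\Z^r$ whenever $1,\xi_1,\dots,\xi_r$ are real algebraic numbers that are linearly independent over $\Q$.

In Theorem~\ref{MainAlgebraic} the products $M_n$ grow exponentially, as they do in base $g$. If we allow $\log M_n=O(n\log\log n)$, then we also reach the classical transcendental constants.

\begin{theorem}\label{MainDiophantine}
Let $0<\varepsilon\le1$ and $a_p=\varepsilon/(p\log p)$. Let $x$ be an irrational number that is not a Liouville number. For almost every $\alpha\in\Omega$, the sequence $Q_\alpha$ is dynamically generated and $x\in\mathcal N(Q_\alpha)\cap\mathcal{DN}(Q_\alpha)\cap\mathcal{UN}(Q_\alpha)$.
\end{theorem}

These theorems are not consequences of Fubini's theorem, since $x$ is fixed. Section~\ref{Counter} shows that each is false without its arithmetic hypothesis. They also differ from results such as Schmeling's theorem \cite{Schmeling} that the $\beta$-expansion of $1$ is normal for almost every $\beta$. There the parameter supplies fresh randomness at every digit. In Theorem~\ref{MainAlgebraic} the first $n$ bases carry only $O(n^{1/A})$ bits of information (Example~\ref{Decimal}).

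We do not prove Conjecture~\ref{Borel} itself, which is the case $\alpha=0$ with $G$ constant. We do not exhibit a specific good $\alpha$, and the sequences $Q_\alpha$ are almost surely unbounded. For bounded bases we prove only that every block occurs.

\begin{theorem}\label{MainSturmian}
Let $a,b\ge2$ be multiplicatively independent integers and let $x$ be irrational. For almost every $\theta\in(0,1)$, the Sturmian basic sequence defined by $M_n=a^{n-\lfloor n\theta\rfloor}b^{\lfloor n\theta\rfloor}$ has the following property. If $B$ is a block of bases that occurs and $D<B$, then $D$ occurs over $B$ infinitely often in the expansion of $x$.
\end{theorem}

The starting point for Theorems~\ref{MainAlgebraic} and~\ref{MainDiophantine} is that the law of $M_n(\alpha)x$ mod $1$ is nearly invariant under multiplication by every small integer. By Wiener's lemma, Lebesgue measure is the only nonatomic probability measure invariant under all integers; see Einsiedler and Fish \cite{EF} for stronger statements. The difficulty is therefore to keep $M_nx$ away from rational numbers, with a failure probability that is summable over $n=2^j$. A recent preprint \cite{Noncon} proves nonconcentration for measures that are exactly invariant under five or more independent multipliers. We need estimates with rates for approximately invariant measures, and we do not use that result.

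Each good rational approximation to $x$ spoils a simplex of exponent vectors. These simplices form a packing, and packings by translates of a simplex have exponentially small density in high dimension, by the difference body argument of Minkowski and Rogers--Shephard \cite{RS}. We combine this with a quantitative form of Ridout's theorem \cite{Ridout}. Earlier quantitative forms are due to Locher \cite{Locher} and to Bugeaud and Evertse \cite{BE}. The bound in \cite[Corollary 5.2]{BE} applies once the share of each prime in the denominator has been fixed. We need a single bound for all denominators that is polynomial in the number of primes. We prove it by Roth's method, using Evertse's sharp form of Roth's lemma \cite{Evertse}.

\section{Examples}

\begin{example}[Perturbed decimal expansions]\label{Decimal}
Let $g_n=10$ and $a_p=p^{-A}$. The proportion of indices with $q_n\ne10$ is at most $\sum_pp^{-A}$, which is less than $1/1000$ for $A=10$. The system generating $Q_\alpha$ is a factor of the rotation by $\alpha$ on an infinite torus (see the proof of Lemma~\ref{Weyl}, and compare \cite[Example 2.2]{FM}). For almost every $\alpha$ it is thus ergodic with zero entropy. The mean of $\log q_n$ is $\log10+\sum_p\alpha_p\log p<\infty$. So Theorem~\ref{MainAlgebraic} gives bases that satisfy the hypotheses of the main theorems of \cite{FM} as well as Borel's conjecture.

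Only the primes $p\le n^{1/A}$ affect $(q_1,\dots,q_n)$, each through the position of $\alpha_p$ among the fractions with denominator at most $n$. Hence $(q_1,\dots,q_n)$ takes at most $\exp(O(n^{1/A}))$ values.
\end{example}

\begin{example}[Other starting sequences]
We may take for $G$ the Thue--Morse sequence on $\{2,3\}$, or a translated Champernowne sequence \cite[Section 2]{FM}. In general, any bounded dynamically generated sequence can be changed on a set of arbitrarily small density so that it remains dynamically generated and all real algebraic irrationals become normal.
\end{example}

\begin{example}[Classical constants]
None of $e$, $\pi$, $\log 2$, $\zeta(3)$ is a Liouville number \cite{Mahler32,Mahler53,Apery}, and no algebraic irrational is one. With the weights (b), almost every $Q_\alpha$ therefore makes all of these numbers normal at once.
\end{example}

\section{Counterexamples}\label{Counter}

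In this section $g_n=g$ is constant. Suppose that $M_nx$ is within $o(1)$ of an integer along a set of $n$ of positive upper density. Then $x\notin\mathcal{DN}(Q_\alpha)$. We write $\|t\|$ for the distance from $t$ to $\Z$.

\begin{example}
Theorem~\ref{MainAlgebraic} fails for some numbers that are not Liouville. Take $A$ so large that $\sum_pp^{-A}\log p\le\frac14\log g$. Then $x=\sum_kg^{-2^k}$, which has bounded partial quotients \cite{Shallit}, lies in $\mathcal{DN}(Q_\alpha)$ for no $\alpha\in\Omega$.
\end{example}

\begin{proof}
For $2^k\le n\le\frac32 2^k$, the integer $M_n$ is a multiple of $g^{2^k}$ and $M_n\le g^{5n/4}\le g^{15\cdot2^k/8}$. Hence $\|M_nx\|\le2g^{-2^k/8}$.
\end{proof}

\begin{example}
Theorem~\ref{MainDiophantine} fails for some Liouville numbers. With the weights (b), the number $x=\sum_kg^{-k!}$ lies in $\mathcal{DN}(Q_\alpha)$ for no $\alpha\in\Omega$.
\end{example}

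\begin{proof}
For $k!\le n\le2\cdot k!$, the integer $M_n$ is a multiple of $g^{k!}$, and $\log M_n=o((k+1)!)$ by \eqref{growth} below. Hence $\|M_nx\|\to0$ along these $n$.
\end{proof}

\section{Properties of the Perturbed Basic Sequences}

We write $e(t)=e^{2\pi it}$, and $v_p$ is the $p$-adic valuation. Implied constants may depend on $G$, on the weights, and on $x$. In case (b) we fix $A>1$ with $a_p\ge p^{-A}$ for all $p$, so that this inequality holds in both cases. We put
\[
\sigma=\frac1{4A}.
\]
In both cases $a_p\ll1/(p\log p)$. Mertens' theorem gives, uniformly on $\Omega$ and for large $n$,
\begin{equation}\label{growth}
\log M_n\le O(n)+\sum_{p:\ na_p\ge1}na_p\log p\ll n\log\log n .
\end{equation}
In case (a) we have $\log M_n\ll n$.

We first reduce all three kinds of normality to exponential sums.

\begin{lemma}\label{Weyl}
Let $\alpha\in\Omega$ and $x\in\R$. Suppose that
\begin{equation}\label{WeylSum}
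\lim_{N\to\infty}\frac1N\sum_{n=1}^Nc_n\,e\Big(n\sum_ph_p\alpha_p+hM_nx\Big)=0
\end{equation}
whenever $c_n$ is the indicator of the event $(g_{n+1},\dots,g_{n+\ell})=C$ for some block $C$, and $h,h_2,h_3,h_5,\dots$ are integers of which at least one and at most finitely many are nonzero. Then $Q_\alpha$ is dynamically generated and $x\in\mathcal N(Q_\alpha)\cap\mathcal{DN}(Q_\alpha)\cap\mathcal{UN}(Q_\alpha)$.
\end{lemma}

\begin{proof}
Fix $\ell$. For $t\in[0,1)$ let $\eta_{p,i}(t)=\lfloor t+i\alpha_p\rfloor-\lfloor t+(i-1)\alpha_p\rfloor$. This is a right-continuous step function with values in $\{0,1\}$ and mean $\alpha_p$, and
\[
q_{n+i}=g_{n+i}\prod_pp^{\eta_{p,i}(\{n\alpha_p\})}.
\]
Choose a block $C=(C_1,\dots,C_\ell)$ according to its frequency in $G$, and independently choose uniform points $t_p\in[0,1)$. The block $\big(C_i\prod_pp^{\eta_{p,i}(t_p)}\big)_{i\le\ell}$ has finite entries almost surely, since $\sum\alpha_p<\infty$. Let $d(B)$ be the probability that it equals $B$. Then $\sum_Bd(B)=1$.

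Fix $y$. By \eqref{WeylSum} and Weyl's criterion, the points $\big((\{n\alpha_p\})_{p\le y},\{M_nx\}\big)$ are uniformly distributed along the occurrences of each block $C$ of $G$. Discarding the primes $p>y$ changes the random block with probability at most $\ell\sum_{p>y}\alpha_p$. It changes $(q_{n+1},\dots,q_{n+\ell})$ for at most $\ell(N+\ell)\sum_{p>y}\alpha_p$ of the indices $n\le N$. Letting $y\to\infty$, we find that for each block $B$ and interval $I\subseteq[0,1)$, the set
\[
\{n:\ (q_{n+1},\dots,q_{n+\ell})=B,\ \{M_nx\}\in I\}
\]
has density $d(B)|I|$.

Suppose that $B=(q_{n+1},\dots,q_{n+\ell})$ for some $n\ge0$. The corresponding block of $G$ has positive frequency. For each $p$, the pattern $(\eta_{p,i}(\{n\alpha_p\}))_{i\le\ell}$ has positive probability, by right-continuity. For all large $p$ it is the zero pattern, which has probability at least $1-\ell\alpha_p$. Hence $d(B)>0$, and $Q_\alpha$ is dynamically generated.

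Over the bases $B$, the digits $D<B$ occur exactly when $\{M_nx\}$ lies in a certain interval of length $1/(b_1\cdots b_\ell)$. So $x\in\mathcal{UN}(Q_\alpha)$. Since $\sum_Bd(B)=1$, we may sum the densities over $B$. This gives $x\in\mathcal{DN}(Q_\alpha)$. It also shows that the frequency of $D$ and the limit of $Q_n(D)/n$ both equal $\sum_{B>D}d(B)/(b_1\cdots b_\ell)$. This sum is positive unless $Q_n(D)=0$ for all $n$, so $x\in\mathcal N(Q_\alpha)$.
\end{proof}

Formula \eqref{defQ} defines $M_n(\alpha)$ for every nonnegative sequence $\alpha$ that tends to $0$. For a fixed $n$ and a positive integer $m$, put
\[
\alpha^{(m)}=\big(\alpha_p+v_p(m)/n\big)_p,\qquad\text{so that}\qquad M_n(\alpha^{(m)})=mM_n(\alpha).
\]
Translating the uniform measure on $[0,a]$ by $t$ moves it by at most $t/a$ in total variation. Hence every measurable $\Phi$ with values in $[0,1]$ satisfies
\begin{equation}\label{shift}
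\big|\E\Phi(\alpha^{(m)})-\E\Phi(\alpha)\big|\le\frac1n\sum_pv_p(m)p^A .
\end{equation}
This approximate invariance already rules out moderately small values of $\|M_nz\|$, whatever $z$ may be.

\begin{lemma}\label{Shell}
Uniformly for $z\in\R$, $n\ge N\ge1$ and $1\le\lambda_1\le\lambda_2$, we have
\[
\Prob\big(e^{-\lambda_2}\le\|M_nz\|<e^{-\lambda_1}\big)\ll e^{-\lambda_1/16}+(\lambda_2/N)^{\sigma}.
\]
\end{lemma}

\begin{proof}
Let $w=M_nz$ and $\lambda\ge1$. Put
\[
\rho=\Prob\big(e^{-9\lambda/8}\le\|w\|<e^{-\lambda}\big),\qquad y=\min\big(e^{\lambda/8},(N/\lambda)^{1/(2A)}\big).
\]
We claim that $\rho\ll y^{-1/2}$, and may assume that $y\ge2$. For $p\le y$ let $m_p$ be the least power of $p$ that is at least $e^{\lambda/8}$. Then $m_p\le e^{\lambda/4}$. Let $E_p$ be the event that $\|m_pw\|<e^{-\lambda}$ and $\|w\|\ge e^{-9\lambda/8}$.

These events are disjoint. Indeed, suppose that $E_p$ and $E_{p'}$ both hold with $p\neq p'$, and let $k,k'$ be the integers nearest to $m_pw$ and $m_{p'}w$. Then $|km_{p'}-k'm_p|<2e^{-3\lambda/4}<1$. So $km_{p'}=k'm_p$, and $m_p$ divides $k$. This gives $\|w\|<e^{-\lambda}/m_p\le e^{-9\lambda/8}$, a contradiction.

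Since $v_p(m_p)\le\lambda$, inequality \eqref{shift} gives
\[
\Prob(E_p)\ge\Prob\big(\|m_pw\|<e^{-\lambda}\big)-\Prob\big(\|w\|<e^{-9\lambda/8}\big)\ge\rho-\lambda y^A/N\ge\rho-y^{-A}.
\]
Summing over $p\le y$ yields $\rho\le1/\pi(y)+y^{-A}\ll y^{-1/2}$, as claimed. Thus $\rho\ll e^{-\lambda/16}+(\lambda/N)^\sigma$. Now sum over $\lambda=(9/8)^i\lambda_1\le\lambda_2$.
\end{proof}

\section{A Criterion for Normality}

From now on, $N$ runs through the sufficiently large powers of $2$. We put
\[
H=\lfloor N^{\sigma/100}\rfloor,\qquad
\beta_N(x)=\max_{N\le n<2N}\Prob\big(\|H!\,M_nx\|<e^{-\sqrt N/2}\big).
\]

\begin{theorem}\label{Criterion}
If $\sum_N\beta_N(x)<\infty$, then for almost every $\alpha$ the sequence $Q_\alpha$ is dynamically generated and $x\in\mathcal N(Q_\alpha)\cap\mathcal{DN}(Q_\alpha)\cap\mathcal{UN}(Q_\alpha)$.
\end{theorem}

\begin{proof}
There are countably many conditions \eqref{WeylSum}, so we fix one of them and let implied constants depend on it. Put $\theta(\alpha)=\sum_ph_p\alpha_p$ and $Z_n=c_ne(n\theta+hM_nx)$.

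If $h=0$, then $\theta$ mod $1$ has a bounded density, so $\E|\sum_{n\le X}Z_n|^2\ll X$. The averages then tend to $0$ almost surely along the squares, and hence along all integers. We may therefore assume that $h\ne0$.

\smallskip\noindent\emph{Step 1: small multiples.} Let $N\le n<2N$. We claim that
\begin{equation}\label{smallball}
\Prob\big(\|\nu M_nx\|<N^{-\sigma/2}\text{ for some integer }1\le\nu\le H\big)\ll N^{-\sigma/50}+\beta_N(x).
\end{equation}
For each $\nu$, Lemma~\ref{Shell} with $z=\nu x$ shows that $e^{-\sqrt N}\le\|\nu M_nx\|<N^{-\sigma/2}$ with probability $O(N^{-\sigma/32})$. The sum over $\nu\le H$ is $O(N^{-\sigma/50})$. If instead $\|\nu M_nx\|<e^{-\sqrt N}$ for some $\nu\le H$, then $\|H!\,M_nx\|<H!\,e^{-\sqrt N}<e^{-\sqrt N/2}$. This proves \eqref{smallball}.

\smallskip\noindent\emph{Step 2: short averages.} Let $K=\lfloor\sqrt{\log N}\rfloor$ and $L=\lfloor N^\sigma\rfloor$. Put
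\[
Y_n=\frac1K\sum_{k=1}^KZ_{n+k},\qquad R_k=\frac{M_{n+k}}{M_n},
\]
and let $\chi_n$ be the indicator of the event $3|h|R_K\le H$. We claim that
\begin{equation}\label{moment}
\E\big(\chi_n|Y_n|^6\big)\ll(\log N)^{-3/2}+\beta_N(x).
\end{equation}
We have $Y_n=f_\alpha(M_nx)$, where
\[
f_\alpha(t)=\frac1K\sum_{k=1}^Kc_{n+k}\,e\big((n+k)\theta(\alpha)\big)\,e(hR_kt).
\]

Let $1\le m\le L$ and $1\le k\le K$. The equality
\[
\lfloor(n+k)\alpha_p^{(m)}\rfloor=\lfloor(n+k)\alpha_p\rfloor+v_p(m)
\]
holds unless $\{(n+k)\alpha_p\}\ge1-kv_p(m)/n$. Since $(n+k)\alpha_p$ is uniform on an interval starting at $0$, this exception has probability at most $kv_p(m)/n$. So, outside an event of probability $O(K^2(\log N)/N)$, replacing $\alpha$ by $\alpha^{(m)}$ multiplies $M_n$ by $m$ and leaves $R_1,\dots,R_K$ unchanged. It changes $(n+k)\theta$ by an integer plus $O(K(\log N)/N)$. The right side of \eqref{shift} is $O(L^A(\log N)/N)=O(N^{-1/2})$. Averaging over $m$, we obtain
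\begin{equation}\label{averaged}
\E\big(\chi_n|Y_n|^6\big)=\E\Big(\frac{\chi_n}L\sum_{m=1}^L|f_\alpha(mM_nx)|^6\Big)+O(N^{-1/2}).
\end{equation}

When $\chi_n=1$, the function $|f_\alpha|^6$ is a trigonometric polynomial of degree at most $H$. The absolute values of its coefficients sum to at most $1$. Its constant term is $O(K^{-3})$, by the usual argument for lacunary series. Namely, split $f_\alpha$ into three parts according to $k$ mod $3$. Within each part consecutive $R_k$ have ratio at least $8$, so a sum of three of them determines its terms up to order. Each part thus has sixth moment at most $6K^{-3}$, and Minkowski's inequality applies.

For the other terms we use
\[
\Big|\frac1L\sum_{m=1}^Le(m\nu M_nx)\Big|\le\frac1{2L\|\nu M_nx\|}.
\]
Outside the event in \eqref{smallball}, this is $O(N^{-\sigma/2})$ for all $1\le|\nu|\le H$. Now \eqref{moment} follows from \eqref{averaged}.

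\smallskip\noindent\emph{Step 3: conclusion.} The right side of \eqref{moment} is summable over $N=2^j$. Hence, almost surely, $\frac1N\sum_{N\le n<2N}\chi_n|Y_n|^6\to0$. By \eqref{growth},
\[
\sum_{N\le n<2N}\log\frac{M_{n+K}}{M_n}\le K\log M_{3N}\ll KN\log\log N=o(N\log H).
\]
So $\chi_n=0$ for only $o(N)$ of these $n$. By H\"older's inequality, $\sum_{N\le n<2N}|Y_n|=o(N)$ almost surely. Uniformly for $N\le X\le2N$ we then have
\[
\Big|\sum_{N\le n<X}Z_n\Big|\le\sum_{N\le n<2N}|Y_n|+2K=o(N).
\]
Summing over dyadic blocks gives \eqref{WeylSum}, and Lemma~\ref{Weyl} completes the proof.
\end{proof}

\section{Algebraic Numbers}

We begin with the packing estimate. It says that if $z$ has no extremely good approximations, then the very good ones are rarely encountered.

\begin{lemma}\label{Packing}
Let $T$ be a set of $d\ge1$ primes, let $w_p=na_p\log p$, and suppose that
\[
11+\sum_{p\in T}\log p\le\lambda\le\Lambda\le\frac1{10}\min_{p\in T}w_p .
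\]
Let $z\in\R$ satisfy $\|bz\|\ge e^{-\Lambda}$ for every divisor $b$ of $\prod_{p\in T}p^{\lfloor na_p\rfloor}$. Then $U=\prod_{p\in T}p^{\lfloor n\alpha_p\rfloor}$ satisfies
\[
\Prob\big(\|Uz\|<e^{-\lambda}\big)\ll d\,(2/3)^d\,\big(1+\log(\Lambda/\lambda)\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
The point $t=(n\alpha_p\log p)_{p\in T}$ is uniform in the box $\Pi=\prod_{p\in T}[0,w_p]$. Let $\mathcal B$ be the set of divisors $b$ as above such that $\|bz\|<e^{-\lambda}$ and the integer nearest to $bz$ is coprime to $b$. For $b\in\mathcal B$ put
\[
s(b)=-\log\|bz\|\in(\lambda,\Lambda],\qquad c(b)=(v_p(b)\log p)_{p\in T}\in\Pi .
\]
Let $\Sigma_b$ be the simplex of points $c(b)+u$ with all $u_p\ge0$ and $\sum u_p\le s(b)$. Its volume is $s(b)^d/d!$.

Suppose that $|Uz-k|<e^{-\lambda}$ with $k\in\Z$, and let $b$ be the reduced denominator of $k/U$. Then $b\in\mathcal B$ and $s(b)>\lambda+\log(U/b)$. The coordinates of $t-c(b)$ are nonnegative, and their sum is at most $\log(U/b)+\sum_{p\in T}\log p<s(b)$. So $t\in\Sigma_b$. It remains to bound the total volume of the simplices.

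Give $\R^T$ the norm $|u|_*=\max(\sum u_p^+,\sum u_p^-)$. Summing over the orthants, we see that its unit ball has volume
\[
\sum_{k=0}^d\binom dk\frac1{k!\,(d-k)!}=\frac1{d!}\binom{2d}d .
\]
Fix $s\in[\lambda,\Lambda]$, and consider those $b\in\mathcal B$ with $s\le s(b)<1.1s$. Two distinct such integers $b,b'$ are the denominators of distinct reduced fractions, within $e^{-s}/b$ and $e^{-s}/b'$ of $z$ respectively. Therefore
\[
\frac1{\lcm(b,b')}\le e^{-s}\Big(\frac1b+\frac1{b'}\Big),
\]
and so
\[
|c(b)-c(b')|_*=\log\frac{\lcm(b,b')}{\min(b,b')}\ge s-\log2\ge\frac s{1.1}.
\]
The open balls of radius $s/2.2$ about the points $c(b)$ are thus disjoint. They lie in a box with sides $w_p+s\le1.1w_p$. Comparing the volume of each simplex with that of its ball, we find that these simplices have total volume at most
\[
\frac{(1.1\cdot2.2)^d}{\binom{2d}d}\cdot1.1^d\operatorname{vol}\Pi
\le(2d+1)\Big(\frac{2.662}4\Big)^d\operatorname{vol}\Pi
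\le(2d+1)(2/3)^d\operatorname{vol}\Pi .
\]
Now sum over $s=1.1^i\lambda\le\Lambda$.
\end{proof}

We next show that for an algebraic number the hypothesis of Lemma~\ref{Packing} fails at few scales. For a multi-index $l$ let $\partial_l=\prod_i\frac1{l_i!}(\partial/\partial X_i)^{l_i}$. We use the following special case of \cite[Theorem 3]{Evertse}.

\begin{lemma}[Roth's lemma, in Evertse's form]\label{Roth}
Let $m\ge2$ and let $d_1,\dots,d_m$ be positive integers with $d_i\ge2m^3d_{i+1}$ for $i<m$. Let $F\in\Z[X_1,\dots,X_m]$ be nonzero, of degree at most $d_i$ in $X_i$, and let $|F|$ be the Euclidean norm of its coefficients. Let $r_1,\dots,r_m$ be rationals whose reduced denominators $b_i$ satisfy
\[
d_i\log b_i>(3m^3)^m\big(d_1+\dots+d_m+\log|F|\big)\qquad(1\le i\le m).
\]
Then $\partial_lF(r_1,\dots,r_m)\ne0$ for some $l$ with $\sum_il_i/d_i<1$.
\end{lemma}

Let $0<\delta\le1$ and let $S$ be a nonempty finite set of primes. We call $R\in\{1,2,4,\dots\}$ \textbf{$(\delta,S)$-exceptional} for $x$ if some positive integer $b$ satisfies
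\begin{equation}\label{exceptional}
\log b\le R,\qquad\sum_{p\notin S}v_p(b)\log p\le\frac{\delta R}{10},\qquad\|bx\|\le e^{-\delta R}.
\end{equation}

\begin{lemma}\label{Scales}
If $x$ is a real algebraic irrational, then the number of $(\delta,S)$-exceptional $R$ is $O\big((|S|/\delta)^6\big)$, where the implied constant depends only on $x$.
\end{lemma}

\begin{proof}
In this proof all constants depend only on $x$. Let $\kappa$ be the degree of $x$ and let $s=|S|$. Let $C_1,C_2$ be large, and put $m=\lceil C_1s^3/\delta^2\rceil$. If the number of exceptional $R$ exceeds a sufficiently large multiple of $m^2$, then we can choose exceptional $R_1,\dots,R_m$ with
\[
R_1\ge C_2(3m^3)^m/\delta,\qquad R_{i+1}\ge2m^3R_i .
\]
We show that this is impossible.

Let $b_i$ satisfy \eqref{exceptional} for $R_i$, and let $r_i$ be the fraction with denominator $b_i$ nearest to $x$. Cancelling a common factor preserves \eqref{exceptional}, so we may assume that $r_i$ is reduced. Put
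\[
h_i=\log b_i,\qquad \omega_i=h_i+\delta R_i,\qquad D=R_m,\qquad d_i=D/R_i,\qquad\Delta=\sum_id_i .
\]
Then $|x-r_i|\le e^{-\omega_i}$, $\omega_i\le2R_i$, and $\Delta\le2D/R_1$. Liouville's inequality $\|bx\|\gg b^{1-\kappa}$ gives $h_i\ge\delta R_i/\kappa$, because $\delta R_i\ge C_2$.

\smallskip\noindent\emph{The auxiliary polynomial.} There are $V=\prod(d_i+1)\le2^\Delta$ multi-indices $k$ with $0\le k_i\le d_i$. Choose one uniformly at random. If $0\le\gamma_i\le2R_i$ for all $i$, then $\sum k_i\gamma_i$ has mean $\frac12\sum d_i\gamma_i$ and variance at most $mD^2$. Put $\tau=\sqrt{4\kappa sm}$. By Chebyshev's inequality, the sum differs from its mean by more than $\tau D$ with probability at most $1/(4\kappa s)$. Consequently the sets
\begin{align*}
\mathcal K&=\Big\{k:\ \sum_i(k_i-\tfrac12d_i)\,v_p(b_i)\log p\le\tau D\ \text{ for all }p\in S\Big\},\\
\mathcal J&=\Big\{k:\ \sum_i(k_i-\tfrac12d_i)\,\omega_i<-\tau D\Big\}
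\end{align*}
satisfy $|\mathcal K|\ge V/2$ and $|\mathcal J|\le V/(4\kappa)$.

We seek $F=\sum_{k\in\mathcal K}F_kX^k$ with integer coefficients such that $\partial_kF(x,\dots,x)=0$ for all $k\in\mathcal J$. Multiply these equations by the $\Delta$th power of the leading coefficient of the minimal polynomial of $x$ over $\Z$, and expand them in the basis $1,x,\dots,x^{\kappa-1}$. We obtain at most $V/4$ linear equations, with integer coefficients of size $e^{O(\Delta)}$, in at least $V/2$ unknowns. Siegel's lemma provides a solution $F\ne0$ with $\log|F|\ll\Delta$.

We have $d_ih_i\ge\delta D/\kappa$, while $(3m^3)^m\Delta\le2\delta D/C_2$. So Lemma~\ref{Roth} applies if $C_2$ is large. It gives an $l$ with $\sum l_i/d_i<1$ for which the rational number $\xi=\partial_lF(r_1,\dots,r_m)$ is nonzero.

\smallskip\noindent\emph{A lower bound for $\xi$.} The denominator of $\xi$ divides the least common multiple of the integers $\prod_ib_i^{k_i}$ with $k\in\mathcal K$. We bound the contribution of each $p\in S$ by the definition of $\mathcal K$. We bound that of the other primes by \eqref{exceptional} and $k_i\le d_i$. This yields
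\[
\log|\xi|\ge-\frac12\sum_id_ih_i-s\tau D-\frac{m\delta D}{10}.
\]

\smallskip\noindent\emph{An upper bound for $\xi$.} By Taylor's formula,
\[
\xi=\sum_{k\ge l}\partial_kF(x,\dots,x)\prod_i\binom{k_i}{l_i}(r_i-x)^{k_i-l_i}.
\]
Only $k\notin\mathcal J$ contribute, and $\sum l_i\omega_i\le2D\sum l_i/d_i<2D$. Hence
\[
\log|\xi|\le-\frac12\sum_id_ih_i-\frac{m\delta D}2+\tau D+2D+O(\Delta).
\]
The last term is at most $D$ if $C_2$ is large. Comparing the two bounds gives
\[
\tfrac25m\delta\le(s+1)\tau+3\le4\sqrt{\kappa s^3m}+3 .
\]
This is false if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainAlgebraic}]
The algebraic numbers are countable. By Theorem~\ref{Criterion}, it suffices to prove that $\sum_N\beta_N(x)<\infty$ for a fixed real algebraic irrational $x$.

Fix a power of two $C_0$ such that $\log(H!\,M_n)\le C_0N$ on $\Omega$ for all $n<2N$. For $\delta\in\{1,\frac12,\frac14,\dots\}$ let $S_\delta$ be the set of primes up to $C'\delta^{-1/(A-1)}$. Since $\sum_{p>y}p^{-A}\log p\ll y^{1-A}$, we can fix $C'\ge\max_ng_n$ so that
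\[
\sum_{p\notin S_\delta}a_p\log p\le\delta/40\quad\text{for all }\delta.
\]
We also have $\log H!\le\sqrt N/20$. So if $\delta\ge N^{-1/2}$, $n<2N$ and $\alpha\in\Omega$, then every divisor of $H!\,M_n(\alpha)$ satisfies the first two conditions of \eqref{exceptional} with $R=C_0N$ and $S=S_\delta$.

Let $\delta_N$ be the least of our values $\delta\ge N^{-1/2}$ for which $C_0N$ is not $(\delta,S_\delta)$-exceptional. It exists for large $N$, by Lemma~\ref{Scales} with $\delta=1$. If $\delta_N=\delta$, then either $N<4/\delta^2$ or $C_0N$ is $(\delta/2,S_{\delta/2})$-exceptional. Lemma~\ref{Scales} therefore gives
\begin{equation}\label{count}
\#\{N:\ \delta_N=\delta\}\ll\delta^{-C},\qquad\text{where }C=\frac{6A}{A-1}.
\end{equation}
We claim that
\begin{equation}\label{betabound}
\beta_N(x)\ll\delta_N^{C+1}+N^{-\sigma/2}.
\end{equation}
Together, \eqref{count} and \eqref{betabound} give $\sum_N\beta_N(x)\ll\sum_\delta\delta+\sum_NN^{-\sigma/2}<\infty$.

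To prove \eqref{betabound}, we may assume that $\delta=\delta_N$ is smaller than any given constant. Fix $N\le n<2N$ and put
\[
\Lambda=\delta C_0N,\qquad\lambda=\max\big(\delta^{(C+1)/\sigma}N,\sqrt N\big),\qquad T=\{p:\ p\le\delta^{-1/(2A)}\}.
\]
Then $\lambda\le\Lambda$ and $\sum_{p\in T}\log p\ll\delta^{-1/2}\le N^{1/4}$. For $p\in T$ we have $w_p\ge\delta^{1/2}N\log2\ge10\Lambda$. So the numerical hypothesis of Lemma~\ref{Packing} holds.

Condition on the $\alpha_p$ with $p\notin T$. Then $H!\,M_n=W_0U$, where $W_0$ is fixed and $U$ is as in Lemma~\ref{Packing}. If $b$ divides $\prod_{p\in T}p^{\lfloor na_p\rfloor}$, then $bW_0$ divides $H!\,M_n(\alpha')$ for some $\alpha'\in\Omega$. Since $C_0N$ is not $(\delta,S_\delta)$-exceptional, it follows that $\|bW_0x\|>e^{-\Lambda}$. Lemma~\ref{Packing} now applies with $z=W_0x$ and $d=|T|\ge\delta^{-\sigma}$. It gives
\[
\Prob\big(\|H!\,M_nx\|<e^{-\lambda}\big)\ll d\,(2/3)^d\log(1/\delta)\ll\delta^{C+1}.
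\]
Lemma~\ref{Shell} with $z=H!\,x$ gives
\[
\Prob\big(e^{-\lambda}\le\|H!\,M_nx\|<e^{-\sqrt N/2}\big)\ll e^{-\sqrt N/32}+(\lambda/N)^\sigma\ll\delta^{C+1}+N^{-\sigma/2}.
\]
Adding these two estimates proves \eqref{betabound}.
\end{proof}

\section{Numbers That Are Not Liouville}

With the weights (b), most of $\log M_n$ comes from large primes, each of which contributes little. Concentration of measure then takes the place of Ridout's theorem. We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. It says that a function $f$ of finitely many independent variables satisfies $\operatorname{Var}f\le\frac12\sum_i\E(f-f^{(i)})^2$, where $f^{(i)}$ is obtained by independently resampling the $i$th variable.

\begin{proof}[Proof of Theorem~\ref{MainDiophantine}]
Fix $\mu>0$ such that $\|bx\|\ge(2b)^{-\mu}$ for all integers $b\ge1$. By Theorem~\ref{Criterion}, it suffices to show that $\beta_N(x)\ll(\log N)^{-2}$. Fix $N\le n<2N$ and put
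\[
\lambda=N(\log N)^{-2/\sigma},\qquad y=(\log N)^{2+4/\sigma},\qquad T=\{p>y:\ na_p\ge1\}.
\]
By Lemma~\ref{Shell}, we need only prove that
\begin{equation}\label{deep}
\Prob\big(\|H!\,M_nx\|<e^{-\lambda}\big)\ll(\log N)^{-2}.
\end{equation}

Condition on the $\alpha_p$ with $p\le y$. Then $H!\,M_n=W_0U$, where $W_0$ is fixed and $U=\prod_{p\in T}p^{\lfloor n\alpha_p\rfloor}$. Put $w_p=na_p\log p=\varepsilon n/p$. The variables $v_p(U)\log p$ are independent and lie in $[0,w_p]$. We have $\sum_{p\in T}w_p^2\ll N^2/y$. Mertens' theorem gives
\begin{equation}\label{Mertens}
\log W_0\ll N\log\log\log N,\qquad\sum_{p\in T}w_p\ll N\log\log N,\qquad\E\log U\gg N\log\log N .
\end{equation}
For the last bound, note that $\E\log U\ge\sum_{y<p\le\sqrt N}(w_p/2-\log p)$.

On the finite set of possible values of $U$, use the metric
\[
\dist(U,U')=\sum_{p\in T}|v_p(U)-v_p(U')|\log p .
\]
For $r\in\Q$ let $\mathcal A_r$ be the set of those $U$ for which $W_0Ur$ is an integer within distance less than $e^{-\lambda}$ of $W_0Ux$. The event in \eqref{deep} is the union of the $\mathcal A_r$. If $U\in\mathcal A_r$ and $U'\in\mathcal A_{r'}$ with $r\ne r'$, then
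\[
\frac1{W_0\lcm(U,U')}\le|r-r'|<\frac{e^{-\lambda}}{W_0}\Big(\frac1U+\frac1{U'}\Big),
\]
so $\dist(U,U')>\lambda-1$.

For each nonempty $\mathcal A_r$ let $f_r(U)=\max\big(0,1-3\dist(U,\mathcal A_r)/\lambda\big)$. These functions have disjoint supports, so $\sum_r\E f_r\le1$. Resampling $\alpha_p$ changes at most two of them, each by at most $3w_p/\lambda$. By the Efron--Stein inequality,
\[
\Prob\Big(U\in\bigcup_r\mathcal A_r\Big)\le\sum_r\E f_r^2
=\sum_r\operatorname{Var}f_r+\sum_r(\E f_r)^2
\le\frac9{\lambda^2}\sum_{p\in T}w_p^2+\max_r\Prob(f_r>0).
\]
The first term on the right is $O(N^2/(\lambda^2y))=O((\log N)^{-2})$. We finish by showing that $\Prob(f_r>0)\ll1/y$ uniformly in $r$.

Let $b$ be the reduced denominator of $r$. Every $U'\in\mathcal A_r$ satisfies $b\mid W_0U'$ and $(2b)^{-\mu}\le\|bx\|\le b/U'$, so $U'\le(2b)^{\mu+1}$. If $f_r(U)>0$, then $\dist(U,U')<\lambda$ for such a $U'$. There are two cases.

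Suppose first that $\log b\le N\sqrt{\log\log N}$. Then $f_r(U)>0$ implies $\log U\ll N\sqrt{\log\log N}$. The variable $\log U$ has variance $O(N^2/y)$. By \eqref{Mertens} and Chebyshev's inequality, this event has probability $O(1/y)$.

Suppose next that $\log b>N\sqrt{\log\log N}$. The integer $b'=b/\gcd(b,W_0)$ divides every $U'\in\mathcal A_r$, and $\log b'\ge\frac12N\sqrt{\log\log N}$ by \eqref{Mertens}. Put $\gamma_p=v_p(b')\log p\le w_p$ and
\[
X=\sum_{p\in T}\big(\gamma_p-v_p(U)\log p\big)^+ .
\]
If $f_r(U)>0$, then $X<\lambda=o(N)$. On the other hand, $v_p(U)\log p$ is at most $n\alpha_p\log p$, which is uniform on $[0,w_p]$. The Cauchy--Schwarz inequality and \eqref{Mertens} give
\[
\E X\ge\sum_{p\in T}\frac{\gamma_p^2}{2w_p}\ge\frac{(\log b')^2}{2\sum_{p\in T}w_p}\gg N .
\]
Since $\operatorname{Var}X\ll N^2/y$, Chebyshev's inequality again gives probability $O(1/y)$. This proves \eqref{deep}.
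\end{proof}

\section{Sturmian Basic Sequences}

Furstenberg \cite{Furstenberg} proved that a closed subset of $\R/\Z$ which is mapped into itself by two multiplicatively independent integers is either finite or the whole circle. We combine this with the Lebesgue density theorem.

\begin{proof}[Proof of Theorem~\ref{MainSturmian}]
Write $M_n(\theta)=a^{n-\lfloor n\theta\rfloor}b^{\lfloor n\theta\rfloor}$. As in the proof of Lemma~\ref{Weyl}, if $B$ occurs and $D<B$, then $D$ occurs over $B$ after position $n$ whenever $(\{n\theta\},\{M_n(\theta)x\})$ lies in a certain nonempty open rectangle. So fix $n_0$ and nonempty open intervals $I,J\subset(0,1)$ with rational endpoints. It suffices to show that
\[
E=\big\{\theta\in(0,1):\ (\{n\theta\},\{M_n(\theta)x\})\notin J\times I\ \text{ for all }n\ge n_0\big\}
\]
is a null set.

Suppose that it is not, and let $\theta\in(0,1)$ be a density point of $E$. Fix integers $i,j\ge0$. The numbers $\theta'$ with $(n+i+j)\theta'\in\lfloor n\theta\rfloor+j+J$ form an interval of length $|J|/(n+i+j)$ within $O(1/n)$ of $\theta$. For all large $n$ this interval contains some $\theta'\in E$. Since $M_{n+i+j}(\theta')=a^ib^jM_n(\theta)$, we conclude that $\{a^ib^jM_n(\theta)x\}\notin I$ for all large $n$.

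Every limit point of $(M_n(\theta)x)$ in $\R/\Z$ therefore lies in
\[
\{t\in\R/\Z:\ a^ib^jt\notin I\ \text{ for all }i,j\ge0\}.
\]
This set is closed, is invariant under $a$ and $b$, and is not the whole circle. By Furstenberg's theorem it is finite, so it consists of rationals. If $m$ is a common denominator, then $\|mM_n(\theta)x\|\to0$. The bases are bounded, so for all large $n$ we have
\[
\|mM_{n+1}(\theta)x\|=q_{n+1}\|mM_n(\theta)x\|\ge2\|mM_n(\theta)x\|.
\]
This forces $\|mM_n(\theta)x\|=0$ for large $n$, which contradicts the irrationality of $x$.
\end{proof}

\section{Questions and Conjectures}

The proof of Theorem~\ref{Criterion} averages over all small multipliers. A bounded basic sequence involves only finitely many primes, and the corresponding step leads to Furstenberg's problem on $\times a,\times b$ invariant measures. We nevertheless expect the following.

\begin{conjecture}
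For almost every $\theta$, every real algebraic irrational is normal for the Sturmian basic sequence of Theorem~\ref{MainSturmian}.
\end{conjecture}

The proof of Theorem~\ref{MainAlgebraic} uses algebraicity only through Lemma~\ref{Scales}, and any bound polynomial in $|S|/\delta$ would serve equally well. A version of Ridout's theorem for $\pi$ is the subject of the recent preprint \cite{RidoutPi}.

\begin{question}
Do $\pi$ and $e$ satisfy such a bound? Are they $Q_\alpha$-normal for almost every $\alpha$ when $a_p=p^{-A}$?
\end{question}

Finally, our argument depends on varying the frequencies of the bases.

\begin{question}
Let the $q_n$ be independent, with a fixed common law that gives positive mass to every integer $q\ge2$ and has a finite logarithmic moment. Is $\sqrt2$ almost surely $Q$-normal?
\end{question}

\end{document}
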